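\documentclass[prd,twocolumn]{revtex4}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}

\begin{document}
\title{Hawking radiation of free and interacting unparticles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A black hole must radiate into a hidden scale invariant sector, but the existing calculation of this emission depends on an arbitrary normalization. We remove this ambiguity for both of the usual definitions of unparticles. For the nonlocal free action with scaling dimension $1<d_u<2$, the spectrum is exactly $2-d_u$ times that of a massless scalar, for $3+1$ and higher dimensional black holes. For an interacting conformal field theory we derive the spectrum of a near-extremal charged black hole in closed form, assuming that its throat decouples from the exterior at low energy. The power scales with the temperature as $T_h^{4d_u}$, where $d_u$ is the dimension of the lightest gauge invariant operator, of any spin. The shape of the spectrum depends only on $d_u$, and its height is fixed by a static correlator. Such a sector radiates less than one free scalar at low temperature, but more than photons and gravitons if $d_u<5/2$. We also extend the result to energies at which quantum fluctuations of the throat are large.
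\end{abstract}

\maketitle

\section{Introduction}

Many gauge theories flow at low energy to an interacting conformal field theory (CFT) \cite{BZ,Seiberg}. Such a theory could exist alongside the standard model and have escaped notice. Its excitations have no definite mass, and are called unparticles \cite{Georgi}. They are created by operators whose scaling dimension $d_u$ need not be an integer. In phenomenology the CFT is often replaced by a free field with the same two-point function, described by a nonlocal action \cite{CMT,GS}. We will call these two descriptions interacting and free unparticles.

Since gravity couples to everything, unparticles take part in Hawking radiation \cite{Hawking}. Dai and Stojkovic \cite{DS} computed this emission numerically, by weighting the spectra of massive scalars with the unparticle spectral density. A similar counting had been used for a gas of unparticles \cite{Chen}. They found that a scalar unparticle can be brighter than a massless scalar, by a factor of about ten for $d_u=1.1$. As they stressed, the answer depends on a normalization which is a matter of convention.

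Much has been learned since then. For holographic CFTs with $N$ colors, the flux of order $N^2$ has been studied through black funnels and droplets \cite{HMR,FLW,Santos}. It vanishes in the droplet phase, so these solutions do not give the leading emission there. For free fields, the grey-body factors of cold black holes have long been known to take the form of conformal correlators \cite{Page,MS}, and quantum gravity corrections were included in \cite{BIPU}. Black holes coupled to a two-dimensional CFT are treated in \cite{ALM}. We know of no formula for the emission spectrum of an interacting four-dimensional CFT.

Here we obtain the emission in two steps. We first solve the model of \cite{DS}. The correct weight of each mass turns out to be set by the phase of the propagator, in which the normalization cancels. This gives a factor $2-d_u$. The same factor was found for the production of colored unparticles in \cite{CMT}, and the phase we use is Krein's spectral shift function \cite{Simon}.

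In the second step, which gives our main result, we treat an interacting CFT. Near extremality the black hole is conformally equivalent to two conformally flat spaces joined by a small neck. We replace the neck by local operators, as in worldline effective theories \cite{GR}, and compute the flux as one computes tunneling through a point contact between Luttinger liquids \cite{KF}. The small parameter is the temperature, so the CFT may be strongly coupled. This step rests on one assumption about the neck, which we state below.

\section{Two models for Hawking radiation of unparticles}

We take the static metric
\be\label{metric}
ds^2=-F\,dt^2+F^{-1}dr^2+r^2d\Omega ,
\ee
with horizon radius $r_g$ and surface gravity $\kappa=2\pi T_h$. The unparticles couple only to the metric. They are in the Unruh state \cite{Unruh}, which is regular on the future horizon and has no radiation coming in from infinity.

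An ordinary scalar with squared mass $u=\mu^2$ has the power spectrum
\be
S(\omega,u)=\frac{1}{2\pi}\sum_l\frac{(2l+1)\,\omega\,{\cal T}_l(\omega,u)}{e^{\omega/T_h}-1}
\ee
for $\omega^2>u$, and zero otherwise. Here ${\cal T}_l$ is the grey-body factor. The prescription of \cite{DS} is
\be\label{DS}
\frac{d^2E}{dtd\omega}=\int du\,\rho(u)S(\omega,u),\qquad
\rho=\frac{A_{d_u}u^{d_u-2}}{\Lambda_u^{2(d_u-1)}} ,
\ee
with $\rho$ cut off at $u=\lambda_u^2$. However, $\rho$ is the spectral density of an operator $O$. It changes if we multiply $O$ by a constant, and the energy flux cannot. We now find what should replace it.

\subsection{Free unparticles}

A free unparticle is defined by the Euclidean action
\be\label{action}
\frac12\int\! \sqrt{g}\;O\,G^{-1}(-\Box)\,O,\qquad G(s)=\int\frac{\rho(u)\,du}{s+u}.
\ee
To give a meaning to its flux we use a tower of ordinary fields \cite{Stephanov}. Let $\phi_1,\dots,\phi_N$ have squared masses $0\le u_1<\dots<u_N$, and set
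\be
O=\sum_n\sqrt{Z_n}\,\phi_n,\qquad G_N(s)=\sum_n\frac{Z_n}{s+u_n},
\ee
with $Z_n>0$. We allow any sequence of towers for which $G_N(s)\to G(s)$ at each $s>0$.

The whole tower radiates $\sum_nS(\omega,u_n)$. This does not depend on the $Z_n$, and it diverges in the continuum limit. But the tower contains more than $O$. Doing the Gaussian integral first at fixed $O$, we find on any metric
\be\label{split}
Z_{\rm tower}=Z_{O=0}\int DO\;e^{-\frac12\int\sqrt g\, O\,G_N^{-1}O}.
\ee
The stress tensor of the nonlocal action is therefore that of the tower, minus that of the tower constrained by $O=0$.

The constrained system consists of $N-1$ ordinary fields. An eigenvector of its mass matrix with eigenvalue $v$ has $\phi_n\propto\sqrt{Z_n}/(u_n-v)$, and the constraint becomes $G_N(-v)=0$. The function $G_N(-v)$ increases monotonically between its poles, so there is one root $v_n$ in each interval $(u_n,u_{n+1})$. Hence the counting function
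\be
\xi_N(u)=\#\{u_n\le u\}-\#\{v_n\le u\}
\ee
takes only the values $0$ and $1$. The spectrum of the nonlocal action is
\be\label{diff}
\sum_nS(\omega,u_n)-\sum_nS(\omega,v_n)=-\int_0^\infty\! du\,\xi_N\,\partial_uS .
\ee
Here $S$ is understood to be smeared over a small range of $\omega$. This smooths out the threshold at $u=\omega^2$, so that $\partial_uS$ is an integrable function of $u$.

We now take the limit. Since $G_N\propto\prod(s+v_n)/\prod(s+u_n)$,
\be\label{exp}
\ln\frac{G_N(s)}{G_N(1)}=\int_0^\infty du\,\frac{(1-s)\,\xi_N(u)}{(s+u)(1+u)} .
\ee
The function $\ln G$ is analytic away from the negative real axis and has a bounded imaginary part. By Cauchy's formula it obeys the same relation, with
\be\label{xi}
\xi(u)=\frac1\pi\arg G(-u-i0).
\ee
Thus $\int(\xi_N-\xi)f\,du\to0$ for every $f=[(s+u)(1+u)]^{-1}$ with $s>0$, $s\neq1$. Linear combinations of these functions are dense in $L^1(0,\infty)$, because a bounded function $h$ orthogonal to all of them would give $h/(1+u)$ a vanishing Stieltjes transform. As $|\xi_N-\xi|\le1$, the convergence extends to every integrable $f$. Taking $f=\partial_uS$ in Eq.~(\ref{diff}) and integrating by parts,
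\be\label{free}
\frac{d^2E}{dtd\omega}=\int d\xi(u)\,S(\omega,u),
\ee
where the jump of $\xi$ at $u=0$ is included. So $\rho\,du$ in Eq.~(\ref{DS}) is replaced by $d\xi$. The result depends neither on the choice of tower nor on the normalization of $\rho$.

\subsection{Interacting unparticles}

We now let the sector be a unitary four-dimensional CFT with no decoupled free field. All its local operators other than the identity then have dimension greater than one \cite{Mack}. We denote the lowest dimension by $d_u$, whatever the spin. For the black hole we take
\be
F=\Big(1-\frac{r_g}{r}\Big)\Big(1-\frac{r_-}{r}\Big),\qquad
2\kappa r_g=1-\frac{r_-}{r_g}\ll1 .
\ee
The sector is neutral under the field that carries the charge, and is conformal at all energies from $\kappa$ to $1/r_g$.

We first rescale the metric by $1/F$. This leaves the flux of Killing energy unchanged, since the anomalous term in the transformation of the stress tensor is local and even under $t\to-t$. Define $z$ by
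\be
r=r_g+\kappa r_g^2(\coth\kappa z-1).
\ee
Then $F=\kappa^2r_g^4/(r^2\sinh^2\kappa z)$ and $dr/F=-(r/r_g)^2dz$, so that
\be\label{optical}
\frac{ds^2}{F}=-dt^2+\frac{r^4}{r_g^4}\left[dz^2+\frac{\sinh^2\kappa z}{\kappa^2}\,d\Omega\right].
\ee

This space has three regions. In the exterior, $r\gg r_g$, it is flat. In the throat, $z\gg r_g$, we have $0<r/r_g-1<r_g/z$, and it is $R\times H^3$ with curvature radius $1/\kappa$. For $\kappa z\ll1$ the spatial metric is
\be
(1+r_g/z)^4(dz^2+z^2d\Omega),
\ee
which is symmetric under the Couch-Torrence inversion $z\to x=r_g^2/z$ \cite{CT}. It describes a neck of radius $4r_g$ at $z=r_g$. Radiation of wavelength $1/\kappa$ therefore sees a hyperbolic space and a flat space which touch at their origins.

Our assumption is that the two sides decouple at low energy. More precisely, as $r_g\to0$ at fixed $\kappa$, the correlators become those of two independent copies of the CFT, with nothing left at the point of contact. For free conformal fields this is the familiar vanishing of the grey-body factors at low frequency.

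At small but nonzero $r_g$, the neck is then represented by a Hamiltonian built from local operators at the two origins. A term of total dimension $\Delta$ has a coefficient proportional to $r_g^{\Delta-1}$. Every such term is irrelevant, because $\Delta>1$. The decoupled theory is thus a stable fixed point, and the assumption carries over from free fields to sufficiently weak coupling. At strong coupling it remains an assumption. It would fail in a black funnel phase, or in the presence of the gapless radial modes studied in \cite{ALM}.

Only gauge invariant operators can appear. A color charge which crosses the neck leaves an electric flux threading it. At 't~Hooft coupling $\alpha$ this costs an energy of order $\alpha/r_g$, so for small $\alpha$ we require $\kappa r_g\ll\alpha$.

Let $O_a$ be a basis for all components of all operators of dimension $d_u$. At a fixed point of flat space we normalize them by
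\be\label{norm}
\langle O_a^\dagger(t)O_b(0)\rangle=\delta_{ab}\,(it+0)^{-2d_u}.
\ee
The lowest term which couples the two sides is
\be\label{V}
V=-\frac{(2r_g)^{2d_u-1}}{2\pi}\sum_{a,b}g_{ab}\,O_a^{\rm in}O_b^{\rm out},\qquad V=V^\dagger .
\ee
The $g_{ab}$ are pure numbers, and they are not ours to choose. They are fixed by the Euclidean vacuum correlator across the neck at $\kappa=0$. For a real scalar $O$, first order perturbation theory in $V$ and the integral
\be
\int\frac{d\tau}{(\tau^2+x^2)^{d_u}}=\sqrt\pi\,\frac{\Gamma(d_u-\frac12)}{\Gamma(d_u)}\,x^{1-2d_u}
\ee
give, for $x,z\gg r_g$,
\bea\label{match}
&&\int d\tau\,\langle O^{\rm in}(\tau,z)\,O^{\rm out}(0,x)\rangle_{\rm conn}\nonumber\\
&&\qquad=\frac g2\,\frac{\Gamma(d_u-\frac12)^2}{\Gamma(d_u)^2}\left(\frac{2r_g}{xz}\right)^{2d_u-1}.
\eea

The outer copy is in its vacuum. To find the state of the inner copy, we introduce flat coordinates
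\be
X^0\pm|\vec X|=-\kappa^{-1}e^{-\kappa(t\pm z)} .
\ee
The Minkowski metric in these coordinates equals $e^{-2\kappa t}$ times the metric of $R\times H^3$. The combination $X^0+|\vec X|$ is the Kruskal coordinate that vanishes on the future horizon. The Minkowski vacuum is regular there, and for any CFT it is the thermal state at temperature $T_h$ on $H^3$ \cite{CHM}.

On the line $z=0$ the map is a pure rescaling, so $O_a^{\rm in}(t)=e^{-\kappa d_ut}O_a(X^0)$ for every spin. Eq.~(\ref{norm}) then gives
\be
\langle O_a^{{\rm in}\,\dagger}(t)O_b^{\rm in}(0)\rangle=\delta_{ab}
\left[\frac{2i}{\kappa}\sinh\frac{\kappa(t-i0)}{2}\right]^{-2d_u}.
\ee
Let $W_0$ and $W_T$ be the Fourier transforms, with kernel $e^{i\omega t}$, of the outer and inner correlators. Shifting $t\to t-i\pi/\kappa$ turns the second into a beta function, and we find
\bea
W_0(\omega)&=&\frac{2\pi}{\Gamma(2d_u)}\,\omega^{2d_u-1}\theta(\omega),\\
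W_T(\omega)&=&\frac{\kappa^{2d_u-1}}{\Gamma(2d_u)}\,e^{\pi\omega/\kappa}
\left|\Gamma\Big(d_u+\frac{i\omega}{\kappa}\Big)\right|^2 .\label{WT}
\eea

By the golden rule, the total transition rate is $\int dt\,\langle V(t)V(0)\rangle_{\rm conn}$. This is the integral of $W_0(\omega)W_T(-\omega)\,d\omega/2\pi$ times the squared couplings, where $\omega$ is the energy passed to the exterior. Weighting each transition by $\omega$,
\be\label{golden}
\frac{d^2E}{dtd\omega}=\frac{{\cal N}\,(2r_g)^{4d_u-2}}{4\pi^2\,\Gamma(2d_u)}\;\omega^{2d_u}\,W_T(-\omega),
\ee
with ${\cal N}=\sum_{a,b}|g_{ab}|^2$. The transitions last a time of order $1/\kappa$ and are much further apart than that. So $\omega$ is the total energy of an isolated burst, which is well defined even though the CFT has no particles.

We still have to check that the neglected terms are small. Operators acting on one side alone transfer no energy. A single two-sided vertex gives a flux proportional to $\langle O^{\rm in}\rangle\,\partial_t\langle O^{\rm out}\rangle$, which vanishes in a stationary state. Every contribution thus contains at least two two-sided vertices.

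A general contribution is a time integral of a nested commutator of vertices. Its short time divergences renormalize the couplings. Suppose instead that the vertices separate into $k$ groups at large relative times $t$. Terms in which a group is uncorrelated with the others cancel in the commutator. By the operator product expansion the rest fall at least as $t^{-kd_u}$, and this is integrable over the $k-1$ relative times. Each vertex of dimension $\Delta$ therefore contributes a factor $(\kappa r_g)^{\Delta-1}$, up to logarithms.

The tails $r_g/z$ and $r_g/r$ of the metric add relative corrections of order $\kappa r_g$. Altogether, the relative error in Eq.~(\ref{golden}) at $\omega\sim\kappa$ is of order $(\kappa r_g)^\delta$, up to logarithms, with
\be\label{delta}
\delta=\min\{1,\ \Delta_s-1,\ 2(\Delta'-d_u)\}>0 .
\ee
Here $\Delta_s$ is the lowest dimension of a one-sided term allowed by the symmetries, and $\Delta'$ is the next dimension above $d_u$.

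\section{Results}

\subsection{Neutral black holes in $3+1$ and higher dimensions}

Consider first the free unparticle with $1<d_u<2$ and no cutoff. Then $G\propto s^{d_u-2}$, and Eq.~(\ref{xi}) gives $\xi=2-d_u$ for all $u>0$. The whole weight in Eq.~(\ref{free}) sits at zero mass, so
\be\label{twominusd}
\frac{d^2E}{dtd\omega}=(2-d_u)\,S(\omega,0).
\ee
We did not use the form of $F$. The result holds at all frequencies for the Schwarzschild black hole, and for the higher dimensional black holes of \cite{DS}, where $F=1-(r_g/r)^{n+1}$ on the brane. With the known scalar power \cite{Elster}, a Schwarzschild black hole of mass $M$ emits
\be
P=(2-d_u)\,\frac{7.44\times10^{-5}}{(G_NM)^2}.
\ee

The cutoff can also be included exactly. For $u<\lambda_u^2$ we subtract the part of the integral (\ref{action}) above the cutoff, and divide the real part of $G$ by its imaginary part. This gives
\be
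\cot\pi\xi(u)=\cot\pi(2-d_u)-\frac1\pi\int_0^{u/\lambda_u^2}\frac{y^{1-d_u}\,dy}{1-y},
\ee
while $\xi=1$ above the cutoff. Thus $\xi$ rises monotonically from $2-d_u$ to $1$. The spectrum is an average of one-particle spectra with total weight one, of which $2-d_u$ is massless. The massive part falls as $(r_g\lambda_u)^{-2(2-d_u)}$ for a large cutoff.

For $d_u=1.1$, the factor of about ten found in \cite{DS} becomes $0.9$, plus a massive contribution of weight $0.1$. No choice of $A_{d_u}$ or $\Lambda_u$ changes this. As $d_u\to1$ we recover a single massless scalar.

\subsection{Near-extremal black holes}

We turn to the interacting sector. Eqs.~(\ref{WT}) and (\ref{golden}) give our main result,
\bea\label{main}
\frac{d^2E}{dtd\omega}&=&\frac{{\cal N}\,\omega\,(4r_g^2\kappa\omega)^{2d_u-1}}{4\pi^2\,\Gamma(2d_u)^2}\nonumber\\
&&\times\,e^{-\pi\omega/\kappa}\left|\Gamma\Big(d_u+\frac{i\omega}{\kappa}\Big)\right|^2 .
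\eea
The total power is
\be\label{power}
P={\cal N}K(d_u)\,\kappa^2(2\kappa r_g)^{4d_u-2}\;\propto\;T_h^{4d_u},
\ee
where
\be
K(d)=\int_0^\infty\! dy\,\frac{y^{2d}e^{-\pi y}\,|\Gamma(d+iy)|^2}{4\pi^2\,\Gamma(2d)^2},
\ee
and $K(1)=1/480\pi$. We take ${\cal N}\neq0$. Should it vanish by accident, the next operator takes over and the power is smaller still.

Free fields provide a test. For a massless scalar, $O=2\pi\sqrt F\phi$. The static $s$-wave Green function of $\phi$ on the extremal background is $1/4\pi x$, where $x=r-r_g$ refers to the outer point. At the inner point $\sqrt F\simeq r_g/z$. The left side of Eq.~(\ref{match}) is then $\pi r_g/xz$, so $g=1$.

Now write Eq.~(\ref{main}) as ${\cal N}\omega{\cal T}/[2\pi(e^{\omega/T_h}\mp1)]$, with the lower sign for fermions. At the dimensions of a free scalar, spinor and field strength we get
\be
{\cal T}=\begin{cases}
4r_g^2\omega^2, & d_u=1,\\[2pt]
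r_g^4\omega^2(\kappa^2+4\omega^2), & d_u=3/2,\\[2pt]
\frac{16}{9}\,r_g^6\omega^4(\kappa^2+\omega^2), & d_u=2 .
\end{cases}
\ee
These agree with the low frequency grey-body factors of the lowest partial waves \cite{Page}, written in terms of $\kappa$ and the area $4\pi r_g^2$. In all three cases ${\cal N}$ is just the number of channels.

For an interacting example, take supersymmetric QCD with $N_c\ge3$ colors and $3N_c/2<N_f<3N_c$ flavors. Its lightest operator is the meson, whose dimension $d_u=3(N_f-N_c)/N_f$ is known exactly \cite{Seiberg}. Flavor symmetry leaves a single coupling $g$, so ${\cal N}=2N_f^2|g|^2$. Under our decoupling assumption,
\be
P\propto T_h^{12(1-N_c/N_f)}
\ee
throughout the conformal window.

Near the lower end of the window, $d_u=1+\varepsilon$ with $\varepsilon\ll1$. The dual description is then weakly coupled, and the meson is an elementary field in it. Decoupling holds, and $g$ tends to its free value. As $\kappa r_g\to0$ the power is
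\be
P=\frac{N_f^2}{240\pi}\,\kappa^2(2\kappa r_g)^{2+4\varepsilon},
\ee
with a correction to the coefficient that vanishes with $\varepsilon$. This formula has no unknown constant, and it holds for any value of $\varepsilon\ln\kappa r_g$.

Weak coupling does not always mean a small effect. At the Banks-Zaks fixed point \cite{BZ}, the lightest gauge invariant operator is $\bar\psi\psi$, with $d_u=3-\gamma$ and $\gamma$ small. Free quarks would give $P\propto T_h^6$. Once $\kappa r_g\ll\alpha$, the power is instead proportional to $T_h^{12-4\gamma}$.

We can now see what role $\rho$ does play. A scalar operator at a fixed point creates states of energy $\omega$ with the weight $\rho(\omega^2-p^2)\,d^3p$. The invariant mass of a burst therefore has the probability distribution
\be
\frac{\mu^{2(d_u-2)}\sqrt{\omega^2-\mu^2}}{B(d_u-1,\frac32)\,\omega^{2d_u-1}}\;d\mu^2 ,
\ee
where $B$ is the beta function. The spectral density fixes this distribution, but it does not count the bursts.

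Indeed, a free scalar with $\mu\lesssim T_h$ emits a power of order $r_g^2T_h^4$ from a cold black hole. For the same two-point function, Eq.~(\ref{DS}) then gives $P\propto T_h^{2d_u+2}$, the nonlocal action gives $T_h^4$, and the CFT gives $T_h^{4d_u}$. No choice of $\Lambda_u$ makes the first agree with either of the others. The last two differ because they are different theories: the nonlocal action describes one field in contact with infinitely many others, while the CFT has a finite local stress tensor.

\subsection{Cooling and the quantum regime}

The energy above extremality is $E=C\kappa^2/2$, with $C=r_g^3/G_N$. If unparticles carry most of the flux and the charge is constant, Eq.~(\ref{power}) integrates to
\be
(2\kappa r_g)^{2-4d_u}=(4d_u-2)\,\frac{{\cal N}K(d_u)}{C}\,(t+t_0).
\ee
Thus $E\propto t^{-1/(2d_u-1)}$ at late times. Photons and gravitons alone give $E\propto t^{-1/4}$ \cite{BIPU}, which corresponds to $P\propto T_h^{10}$. The unparticle power exceeds theirs by a factor of order ${\cal N}(\kappa r_g)^{4d_u-10}$. Any sector with $d_u<5/2$ therefore dominates them for a large and sufficiently cold black hole.

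When $E$ falls to $1/C$, the Schwarzian mode of the throat fluctuates strongly. The throat is $AdS_2\times S^2$, and $O^{\rm in}$ is a boundary operator of dimension $d_u$ for matter on $AdS_2$. As for free fields \cite{BIPU}, only the inner correlator in Eq.~(\ref{golden}) changes. We take $O$ to be a scalar and the black hole to have no angular momentum.

Let $k=\sqrt{2CE}$ and $k'=\sqrt{2C(E-\omega)}$. In the Schwarzian theory the density of final states is proportional to $\sinh2\pi k'$, and the squared matrix element is proportional to the product of the four functions $\Gamma(d_u\pm ik\pm ik')$ \cite{MTV}. So, for $\omega<E$, we replace $W_T(-\omega)$ by
\be\label{WE}
\frac{(2C)^{1-2d_u}}{\pi\,\Gamma(2d_u)}\,\sinh(2\pi k')\prod_{\pm,\pm}\Gamma(d_u\pm ik\pm ik').
\ee
The constant is fixed by the limit $k\gg1$. There $k=C\kappa$ and $k-k'=\omega/\kappa$, and Stirling's formula returns $W_T(-\omega)$.

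For $E\ll1/C$ we can set $\sinh2\pi k'=2\pi k'$ and replace the product by $\Gamma(d_u)^4$. Integrating Eq.~(\ref{golden}) up to $\omega=E$,
\bea\label{quantum}
P&=&\frac{{\cal N}\,\Gamma(d_u)^4\,B(2d_u+1,\frac32)}{2\pi^2\,\Gamma(2d_u)^2}\nonumber\\
&&\times\,(2r_g)^{4d_u-2}\,(2C)^{3/2-2d_u}\,E^{2d_u+3/2}.
\eea
At $d_u=1$ this has the scaling $r_g^2C^{-1/2}E^{7/2}$ found for a free scalar in \cite{BIPU}. The leading standard model channel in this regime is the emission of photon pairs, with $P\propto E^{19/2}$ \cite{BIPU}. A scalar unparticle with $d_u<4$ overtakes it, and the black hole then approaches extremality as $E\propto t^{-2/(4d_u+1)}$.

\section{Conclusions}

We have computed the Hawking radiation of unparticles without introducing a normalization scale. For the nonlocal free action, each mass is weighted by the change in the phase of the propagator. A scale invariant scalar then counts as $2-d_u$ massless scalars, for any static black hole. The enhancement found in \cite{DS} comes from using the spectral density as a number of species.

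For an interacting CFT and a near-extremal black hole, the spectrum is given by Eq.~(\ref{main}) and the power scales as $T_h^{4d_u}$. The result covers operators of any spin, reduces to the known grey-body factors for free fields, and for scalar operators extends into the quantum gravity regime. Since unitarity requires $d_u>1$, such a sector is always dimmer than one free scalar at low enough temperature. In the range $1<d_u<2$ it is nevertheless brighter than photons and gravitons, and controls the cooling if there are no other massless fields.

Some questions remain open. We assumed the decoupling of the throat at strong coupling, and we evaluated ${\cal N}$ only in free and weakly coupled theories. For an interacting CFT outside a Schwarzschild black hole, $2\kappa r_g=1$ and our expansion has no small parameter. Scale invariance still requires the power to be a pure number divided by $r_g^2$, but we have not computed that number.

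\end{document}
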